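\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Picl}{\mathrm{Pic}^{\mathrm{loc}}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
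\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Soc}{Soc}

\title{On torsion in local Picard groups\\ and cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local cohomology, Cohomological dimension, Local Picard groups, Links}
\subjclass[2020]{13D45, 14B15, 14C22}

\begin{document}

\begin{abstract}
Let $R=S/\ba$ be a quotient of an $n$-dimensional regular local ring $(S,\m)$ essentially of finite type over a field of characteristic zero, with $\depth R\ge 2$ and $H^2_\m(R)$ of finite length. We give a short proof of the theorem of Dao and Takagi that $\cd(S,\ba)\le n-3$ exactly when the torsion in the local Picard group of the completed strict henselization of $R$ is finitely generated. Both sides are computed directly from the first homology of a link, without the local Picard scheme or the de Rham theory of formal schemes. We also recover, with no use of Picard groups, that $\depth R\ge3$ implies $\cd(S,\ba)\le n-3$.
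\end{abstract}

\maketitle

\section{Introduction}

For a proper ideal $\ba$ of a local ring $S$, the \textit{cohomological dimension} $\cd(S,\ba)$ is the last degree in which the functor $H^q_\ba(-)$ is nonzero. Equivalently,
\[
\cd(S,\ba)=\max\{q \mid H^q_\ba(S)\ne 0\}.
\]
Suppose that $S$ is regular of dimension $n$ and contains a field. In positive characteristic, Peskine and Szpiro \cite{PS} showed that $\depth S/\ba\ge i$ forces $\cd(S,\ba)\le n-i$. In characteristic zero this is true for $i\le2$ by work of Hartshorne \cite{Ha1} and Ogus \cite{Og}, and false for $i\ge4$. Varbaro \cite{Va} proved the case $i=3$ for graded ideals and conjectured it for local rings. Dao and Takagi \cite{DT} established his conjecture for rings essentially of finite type over a field, as a consequence of the criterion below. In it, $R^\dagger$ stands for $\widehat{(\widehat R)^{\rm sh}}$, and $\Picl$ for the Picard group of the punctured spectrum.

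\begin{thm}[cf.~Theorem \ref{main}]\label{intro main}
Let $(S,\m)$ be a regular local ring of dimension $n$, essentially of finite type over a field of characteristic zero, and let $R=S/\ba$. Assume that $\depth R\ge2$ and that $H^2_\m(R)$ has finite length. Then $\cd(S,\ba)\le n-3$ if and only if the torsion subgroup of $\Picl(R^\dagger)$ is finitely generated.
\end{thm}

This contains \cite[Theorems 1.2 and 2.4]{DT}. There $H^2_\m(R)$ is assumed to be killed by $\m$, which implies finite length, and $R^\dagger=\widehat R$ when the residue field is algebraically closed.

The proof in \cite{DT} has three steps. A theorem of Dutta and the existence of Boutot's local Picard scheme \cite{Bo} reduce the problem to the complex numbers. Ogus's theory \cite{Og} and Hartshorne's comparison theorem \cite{Ha2} then translate the bound on $\cd(S,\ba)$ into the vanishing of the first Betti number of the link $L$. Finally, further results of Boutot identify the local Picard group with its analytic counterpart, which is studied through the exponential sequence.

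We keep the link and replace these steps by two direct computations. The first rests on the fact that the criterion involves only \emph{torsion} line bundles. These correspond to cyclic covers, so as soon as $\depth R\ge2$ the Kummer sequence gives
\[
\Picl(R^\dagger)_{\rm tors}\cong\Hom(H_1(L,\Z),\Q/\Z).
\]
Nothing needs to be known about the rest of the Picard group, and the passage to the completion is an elementary argument with syzygies. The second computation finds $H_1(L,\C)$ in a corner of the \v Cech--de Rham double complex, as the socle of $H^{n-2}_\ba(S)$. The substantial results that we quote are general ones: smooth base change, the comparison theorems of Artin and Grothendieck, and the cone structure of analytic sets. We assume neither Ogus's results nor the vanishing theorems for $i\le2$.

The second computation also gives the depth three theorem \cite[Corollary 2.8]{DT} by a short induction.

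\begin{thm}[=Corollary \ref{depth three}]
If $S$ is a regular local ring of dimension $n$, essentially of finite type over any field, and $\depth S/\ba\ge3$, then $\cd(S,\ba)\le n-3$.
\end{thm}

Several of the ingredients have precedents. The Kummer sequence occurs in \cite[Lemma 2.3]{DT}, but only to compare two ground fields. Lemma \ref{completion} is a case of Elkik's theorem \cite{El}, and our proof of it follows the idea, found in \cite[Appendix A]{KMV} and \cite[\S4]{BHST}, of relating modules that are free on the punctured spectrum to modules of finite length. Proposition \ref{socle} is in substance due to Ogus. We prove it by a local version of the argument of Lyubeznik, Singh and Walther \cite[Theorem 3.1]{LSW}; see \cite{BBLSZ,RSW} for proofs of such statements by perverse sheaves. The last step of Lemma \ref{link} is the exponential argument of \cite{DT} (see also \cite[34]{Ko}). Hodge-theoretic approaches to the depth three theorem are given in \cite{MP,Bu}, and a mixed characteristic version in \cite{Ma}. We do not treat the depth four criterion \cite[Theorem 2.9]{DT}, nor Varbaro's conjecture for rings that are not essentially of finite type.

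\vspace*{0.75em}

Local rings are Noetherian, and $U_A$ is the punctured spectrum of a local ring $A$. We write $\Soc H$ for the submodule of $H$ killed by the maximal ideal. A module is \textit{supported at $\m$} if each of its elements is killed by a power of $\m$; such a module vanishes if its socle does. Reduced homology is normalized so that $\widetilde H_{-1}(L,\C)$ is $\C$ if $L$ is empty and zero otherwise.

\section{Main results on torsion line bundles and local cohomology}

\begin{defn}
For a local ring $A$, we put $\Picl(A)=\mathrm{Pic}(U_A)$ and call it the \textit{local Picard group} of $A$.
\end{defn}

We begin by removing the completion from the problem.

\begin{lem}[cf.~\cite{El}]\label{completion}
If $(A,\m)$ is a henselian local ring of depth at least two, then $\Picl(A)\to\Picl(\widehat A)$ is an isomorphism.
\end{lem}

\begin{proof}
Put $U=U_{\widehat A}$. If a line bundle $\sL$ on $U_A$ becomes trivial on $U$, then $\Gamma(U_A,\sL)\otimes_A\widehat A\cong\Gamma(U,\sO_U)=\widehat A$. Hence $\Gamma(U_A,\sL)\cong A$, and $\sL$ is trivial.

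Now let $\sL$ be a line bundle on $U$, and extend it to a finite $\widehat A$-module $M$. With $d=\dim A$, choose an exact sequence
\begin{equation}\label{syzygy}
0\to N\to F_{d-1}\to\dots\to F_0\to M\to0
\end{equation}
in which the $F_i$ are finite free, and let $\xi\in\Ext^d(M,N)$ be its class. Deligne's formula \cite[Proposition 4]{De} says that $\varinjlim_t\Hom(\m^tM,I)=\Hom_U(\sL,\widetilde I|_U)$ for every $\widehat A$-module $I$. Applied to an injective resolution of $N$, it gives
\[
\varinjlim_t\Ext^d(\m^tM,N)=H^d(U,\sL^{-1}\otimes\widetilde N)=0,
\]
since $\dim U<d$. So for some $t$, the class $\xi$ comes from a class $\eta\in\Ext^d(M/\m^tM,N)$.

The module $M/\m^tM$ has finite length over $A$. Let $P$ be a $d$-th syzygy of it over $A$, so that $\widehat P$ is one over $\widehat A$. The map $M\to M/\m^tM$ lifts to $\alpha\colon N\to\widehat P$, and $\eta$ is represented by some $\beta\colon\widehat P\to N$. Both $\beta\alpha$ and $\mathrm{id}_N$ represent $\xi$, so their difference factors through $F_{d-1}$. Thus $N$ is a direct summand of $\widehat P\oplus F_{d-1}$, which is the completion of a finite $A$-module.

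As $A$ is henselian, indecomposable finite $A$-modules have local endomorphism rings, and so remain indecomposable after completion \cite[Chapter 1]{LW}. The Krull--Schmidt theorem over $\widehat A$ therefore gives $N\cong\widehat{N_0}$ for a finite $A$-module $N_0$. On $U$, the sequence \eqref{syzygy} consists of vector bundles. Hence $N_0$ is a vector bundle on $U_A$, and its determinant pulls back to $\sL^{\pm1}$.
\end{proof}

For the rest of this section, $(S,\m,k)$ is a regular local ring of dimension $n$, essentially of finite type over a field of characteristic zero, $\ba\subseteq\m$ is an ideal, and $R=S/\ba$. To attach a link to $R$, we need a model over $\C$.

\begin{lem}\label{model}
There are algebraically closed fields $K\supseteq k_0\subseteq\C$, a smooth affine $k_0$-scheme $Y$ of dimension $n$, a closed subscheme $X\subseteq Y$, a point $x\in X(k_0)$ and a flat local homomorphism $S\to\sO_{Y_K,x}$ such that $\m$ generates the maximal ideal, $\ba$ generates the ideal of $X_K$, and $R^\dagger\cong\widehat\sO_{X_K,x}$.
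\end{lem}

\begin{proof}
Adjoin to the ground field lifts to $S$ of a transcendence basis of $k$. Over the resulting subfield $F\subseteq S$, the ring $S$ is the local ring of a smooth affine scheme at a closed point, and $\ba$ defines a closed subscheme. Extend scalars to $K=\overline F$ and choose a point $x$ above the given one. The new local ring is ind-\'etale over $S$ with residue field $K$, which gives the stated properties. The scheme, the subscheme and the point are defined over the algebraic closure $k_0$ of a finitely generated subfield of $K$, and $k_0$ embeds in $\C$.
\end{proof}

Fix such a model and holomorphic coordinates $z_1,\dots,z_n$ on $Y_\C$ centered at $x$. Let $\sO=\C\{z_1,\dots,z_n\}$, and let $\bb\subset\sO$ be the ideal of $X_\C$. The maps
\[
S\longrightarrow\sO_{Y_K,x}\longleftarrow\sO_{Y,x}\longrightarrow\sO
\]
are faithfully flat and extend maximal ideals to maximal ideals. By flat base change, the following are therefore the same for $(S,\ba)$ and for $(\sO,\bb)$: the depth of the quotient ring, the dimension of the socle of each local cohomology module, and whether that module is zero or supported at the maximal ideal.

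Let $B$ be a small open ball about $x$, and let $W$ be the analytic space $B\cap X_\C$. Then $W$ is homeomorphic to the open cone over a finite polyhedron $L$, compatibly with shrinking $B$ \cite[Chapter 1, \S5]{Di}. We call $L$ the \textit{link}. Thus $W$ is contractible, and $W^*=W\setminus\{x\}$ is homotopy equivalent to $L$.

Our first computation uses two standard facts about the \'etale sheaf $R^1j_*\mu_\ell$, where $j$ is an open immersion of schemes of finite type over a field of characteristic zero and $\ell\ge1$.
\begin{enumerate}
\item[(a)] Its formation commutes with extension of the ground field. This is smooth base change \cite[XVI 1.2]{SGA4}, since an extension field is a filtered union of smooth algebras.
\item[(b)] Over $\C$, its stalks at closed points agree with those computed in the classical topology. This is Artin's comparison theorem \cite[XVI 4.1]{SGA4}.
\end{enumerate}

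\begin{prop}\label{torsion}
If $\depth R\ge2$, then $\Picl(R^\dagger)_{\rm tors}\cong\Hom(H_1(L,\Z),\Q/\Z)$.
\end{prop}

\begin{proof}
Let $A$ be the henselization of $\sO_{X_K,x}$. It has depth at least two, so $\Picl(R^\dagger)\cong\Picl(A)$ by Lemma \ref{completion}, and $\Gamma(U_A,\mathbb G_m)=A^\times$. The latter group is divisible by Hensel's lemma. The Kummer sequence therefore identifies the $\ell$-torsion of $\Picl(A)$ with $H^1_{\text{\'et}}(U_A,\mu_\ell)$. Writing $j$ for the inclusion $X\setminus\{x\}\to X$, and using (a) twice and then (b), we get
\[
H^1_{\text{\'et}}(U_A,\mu_\ell)=(R^1j_{K*}\mu_\ell)_x\cong(R^1j_{*}\mu_\ell)_x\cong(R^1j_{\C*}\mu_\ell)_x\cong H^1(W^*,\mu_\ell).
\]
The last group is $\Hom(H_1(L,\Z),\mu_\ell(\C))$. These isomorphisms respect the inclusions $\mu_\ell\subseteq\mu_{\ell\ell'}$, and we take the union over $\ell$.
\end{proof}

Our second computation uses Grothendieck's comparison theorem in its local form \cite[Theorem 2]{Gr}. Let $\Omega^\bullet$ be the complex of germs of holomorphic forms at $x$, and let $\mathcal E^\bullet$ denote smooth complex-valued forms.
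\begin{enumerate}
\item[(c)] For $0\ne f\in\sO$, the map $\Omega^\bullet[1/f]\to\varinjlim_B\mathcal E^\bullet(B\setminus V(f))$ is a quasi-isomorphism.
\end{enumerate}

\begin{prop}\label{socle}
Suppose that $\cd(S,\ba)\le n-i$ and that $H^{n-i}_\ba(S)$ is supported at $\m$. Then
\[
\dim_k\Soc H^{n-i}_\ba(S)=\dim_\C\widetilde H_{i-1}(L,\C).
\]
\end{prop}

\begin{proof}
We may work with $(\sO,\bb)$. Put $H=H^{n-i}_\bb(\sO)$ and $\partial_s=\partial/\partial z_s$. Choose nonzero generators $f_1,\dots,f_r$ of $\bb$, and write $f_J=\prod_{u\in J}f_u$. We compute in two ways the cohomology in total degree $2n-i$ of the \v Cech--de Rham double complex
\[
C^{p,q}=\bigoplus_{|J|=q}\Omega^p[1/f_J].
\]

By (c), we may replace $\Omega^\bullet[1/f_J]$ by smooth forms on $B\setminus V(f_J)$. The open sets $B\setminus V(f_u)$ cover $B\setminus W$, so by Mayer--Vietoris the answer is $H^{2n-i}(B,B\setminus W;\C)$. By Poincar\'e duality, this is the $i$-th Borel--Moore homology of the open cone $W$, namely $\widetilde H_{i-1}(L,\C)$.

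Taking \v Cech cohomology first gives $\Omega^p\otimes_\sO H^q_\bb(\sO)$, which vanishes for $p>n$ and for $q>n-i$. So only the corner $(p,q)=(n,n-i)$ contributes, and
\[
\widetilde H_{i-1}(L,\C)\cong\operatorname{coker}(\Omega^{n-1}\otimes H\to\Omega^n\otimes H)=H\Big/\sum_s\partial_sH.
\]

It remains to see that $H=\Soc H\oplus\sum_s\partial_sH$, which is a form of Kashiwara's lemma. As $H$ is supported at the maximal ideal, the operator $\pi=\sum_{\nu\in\mathbb N^n}\partial^\nu z^\nu/\nu!$ is a finite sum on each element of $H$. The relations $[\partial_s,z_s]=1$ give $z_s\pi=0$ and $\pi\partial_s=0$, by telescoping. Moreover, $\pi$ is the identity on $\Soc H$, and $h-\pi h\in\sum_s\partial_sH$ for all $h\in H$. So $\pi$ is a projection onto $\Soc H$ with kernel $\sum_s\partial_sH$.
\end{proof}

To check the hypotheses of Proposition \ref{socle}, we need the effect of depth on the link.

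\begin{lem}\label{link}
If $0\le i\le2$ and $\depth R>i$, then $\widetilde H_{i-1}(L,\C)=0$.
\end{lem}

\begin{proof}
For $i=0$, this says that $x$ is not isolated in $W$, which is clear. Let $i\ge1$. For small $B$, the sheaf $\sO_W$ has a free resolution on $B$ of length less than $n-i$. Since $H^q_{\{x\}}(B,\sO_B)=0$ for $q<n$ \cite[Chapter II, Theorem 3.6]{BS}, we get $H^q_{\{x\}}(W,\sO_W)=0$ for $q\le i$. In particular $\Gamma(W,\sO_W)=\Gamma(W^*,\sO_W)$. This ring has no nontrivial idempotents, so $W^*$ is connected, which settles the case $i=1$.

If $i=2$, then also $H^1(W^*,\sO_W)=0$, because $W$ is Stein. By the exponential sequence $0\to\Z\to\sO_W\to\sO_W^\times\to1$, which is exact whether or not $W$ is reduced, $H^1(W^*,\Z)$ is the cokernel of
\[
\exp\colon\Gamma(W^*,\sO_W)\to\Gamma(W^*,\sO_W)^\times.
\]
This is the same map as for $W$, where it is surjective because $W$ is contractible. Hence $H^1(L,\Z)=0$, and so $H_1(L,\C)=0$.
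\end{proof}

\begin{prop}\label{vanishing}
If $c\ge n-3$ and $\pd_SR\le c$, then $\cd(S,\ba)\le c$.
\end{prop}

\begin{proof}
We use induction on $n$. Suppose that $\cd(S,\ba)=n-i>c$, so that $0\le i\le2$. The hypotheses hold with the same $c$ after localizing at any prime $\fp\ne\m$ containing $\ba$. By induction, the nonzero module $H^{n-i}_\ba(S)$ is supported at $\m$. Proposition \ref{socle} then gives $\widetilde H_{i-1}(L,\C)\ne0$. Since $\depth R\ge n-c>i$, this contradicts Lemma \ref{link}.
\end{proof}

We can now prove Theorem \ref{intro main} in a more precise form.

\begin{thm}\label{main}
Assume that $\depth R\ge2$ and that $H^2_\m(R)$ has finite length. Write $H_1(L,\Z)\cong\Z^b\oplus G$ with $G$ finite. Then $\cd(S,\ba)\le n-2$, the module $H^{n-2}_\ba(S)$ is supported at $\m$, and
\[
\dim_k\Soc H^{n-2}_\ba(S)=b,\qquad\Picl(R^\dagger)_{\rm tors}\cong(\Q/\Z)^b\oplus G.
\]
In particular, $\cd(S,\ba)\le n-3$ if and only if $\Picl(R^\dagger)_{\rm tors}$ is finitely generated.
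\end{thm}

\begin{proof}
We have $\pd_SR\le n-2$, so $\cd(S,\ba)\le n-2$ by Proposition \ref{vanishing}. By local duality, $\Ext^{n-2}_S(R,S)$ has finite length. Hence $\pd_{S_\fp}R_\fp\le n-3$ for every prime $\fp\ne\m$ containing $\ba$, and Proposition \ref{vanishing} gives $H^{n-2}_\ba(S)_\fp=0$. The two formulas now follow from Proposition \ref{socle} with $i=2$ and from Proposition \ref{torsion}. Each of the two conditions in the last assertion is thus equivalent to $b=0$.
\end{proof}

\begin{rem}
This proof applies Proposition \ref{vanishing} only when $c$ is at least the dimension of the ring minus two. It therefore needs Lemma \ref{link} only for $i\le1$, and does not involve the exponential sequence. The hypothesis on $H^2_\m(R)$ serves only to show that $H^{n-2}_\ba(S)$ is supported at $\m$. So the ``only if'' part of the last assertion holds for every $R$ of depth at least two. The ``if'' part does not, by \cite[Example 2.6]{DT}.
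\end{rem}

\section{Applications}

The case $c=n-3$ of Proposition \ref{vanishing} is Varbaro's conjecture for the rings of \S2. Its proof used neither Lemma \ref{completion} nor \'etale cohomology.

\begin{cor}\label{depth three}
If $S$ is a regular local ring of dimension $n$, essentially of finite type over any field, and $\depth S/\ba\ge3$, then $\cd(S,\ba)\le n-3$.
\end{cor}

\begin{proof}
We have $\pd_SS/\ba\le n-3$. In characteristic zero, apply Proposition \ref{vanishing}. In characteristic $p>0$, we recall the argument of \cite{PS}. Frobenius is flat on $S$, so $\pd_SS/\ba^{[p^e]}\le n-3$ for all $e$. Hence $H^q_\ba(S)=\varinjlim_e\Ext^q_S(S/\ba^{[p^e]},S)=0$ for $q>n-3$.
\end{proof}

The dimension of $\Soc H^{n-2}_\ba(S)$ is by definition the Lyubeznik number $\lambda_{0,2}(R)$ of \cite{Ly}. Theorem \ref{main} shows that it can be found by counting line bundles.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, the $\ell$-torsion subgroup of $\Picl(R^\dagger)$ has order $\ell^{\lambda_{0,2}(R)}$ for all but finitely many primes $\ell$.
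\end{cor}

\begin{proof}
This holds for every prime $\ell$ that does not divide the order of $G$.
\end{proof}

\begin{eg}
Let $Z\subset\mathbb P^{n-1}_\C$ be a smooth, projectively normal variety of dimension at least two, and let $R=S/\ba$ be the local ring at the vertex of the affine cone over $Z$. Then $\depth R\ge2$, and $H^2_\m(R)=\bigoplus_tH^1(Z,\sO_Z(t))$ has finite length. The link is a circle bundle over $Z$ whose Euler class is not torsion, so the Gysin sequence shows that $b$ is the first Betti number of $Z$. For the Segre embedding in $\mathbb P^5$ of the product of a smooth plane cubic and a line, we obtain $\cd(S,\ba)=4$ and $\lambda_{0,2}(R)=2$, and the torsion of $\Picl(\widehat R)$ is the sum of $(\Q/\Z)^2$ and a finite group.
\end{eg}

\end{document}
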